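\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{propA}{Proposition A}
\newtheorem*{propB}{Proposition B}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}

\begin{document}

\begin{center}
{\Large\bf An elementary proof of the dimension gaps\\[2pt]
for dynamical systems with Pisot parameters}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Neunh\"auserer proved that, at reciprocals of Pisot numbers, the fat baker's
transformation violates the variational principle for Hausdorff dimension and
certain self-affine repellers have different Hausdorff and box-counting
dimensions. We deduce both theorems, by direct coverings, from one elementary
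estimate for sums of cosines.\\
{\bf AMS subject classification 2020}: 37C45, 28A80, 11R06
\end{abstract}

\section{Introduction}

Two questions are asked about almost every invariant set in the dimension theory
of dynamical systems. Do its Hausdorff and box-counting dimensions agree? Is its
Hausdorff dimension the supremum of the dimensions of its ergodic measures? For
conformal repellers both answers are positive (see \cite{PE}). In non-conformal
families the answers can be positive for almost all parameters and negative for
parameters with special arithmetic.

Neunh\"auserer \cite{NE1} showed that this happens for the fat baker's
transformation and for a family of self-affine repellers, the special parameters
being reciprocals of Pisot--Vijayaraghavan numbers (PV numbers, see Appendix B).
His proof begins with the singularity theorem of Erd\H{o}s \cite{ER} and turns it
into an entropy inequality by Garsia's method \cite{GA1,GA2}. It then uses exact
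dimensionality \cite{LP}, semicontinuity of entropy, Ledrappier--Young theory
\cite{LY} for a three-dimensional extension with singularities, a mass
distribution of McMullen's type \cite{MC}, and dimension formulas from
\cite{PW,NE2}. General formulas of this kind are now available \cite{FH}, but they
are themselves substantial theorems.

We give a proof that needs none of these tools. It rests on the following
dichotomy. Apart from an exponentially small proportion of the $2^n$ choices of
signs, the sums $\sum_{k<n}\pm\beta^k$ occupy an exponentially small proportion of
the available intervals of length $\beta^n$. This follows from two applications of
the exponential Markov inequality to a sum of cosines. Each of the two dynamical
theorems is then proved by covering the typical and the exceptional choices of
signs separately, at two different scales. The argument is self-contained and gives
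explicit gaps. For the fat baker's transformation it gives a single set of
dimension less than two that carries all invariant measures.

Section two introduces the systems and states Theorems 2.1 and 2.2, which have the
same numbers as in \cite{NE1}. The dichotomy is stated in section three and proved
in section four. Sections five and six contain the proofs of Theorems 2.1 and 2.2.
The remaining theorem of \cite{NE1}, on Erd\H{o}s measures, is no longer needed for
these proofs; for completeness we prove it in section seven. Two short appendices
contain what we use about dimension and about PV numbers.

\section{Basic definitions and main results}

Throughout, $\beta\in(1/2,1)$, $\theta=1/\beta$ and $Q=[-1,1]^2$. The {\bf fat
baker's transformation} $f_\beta\colon Q\to Q$ of Alexander and Yorke \cite{AY} is
\[
f_\beta(x,y)=
\begin{cases}
(\beta x+(1-\beta),\,2y-1)&\text{if } y\ge0,\\
(\beta x-(1-\beta),\,2y+1)&\text{if } y<0.
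\end{cases}
\]

\begin{theorem}
Let $1/\beta$ be a PV number. There is a Borel set $F\subseteq Q$ with
$\dim_HF<2$ such that $\mu(F)=1$ for every $f_\beta$-invariant Borel probability
measure $\mu$. In particular
\[
\sup\{\dim_H\mu\mid\mu\text{ is $f_\beta$-ergodic}\}<2=\dim_HQ .
\]
\end{theorem}

\begin{remark}
The last inequality is Theorem 2.1 of \cite{NE1}. For the Sinai--Ruelle--Bowen
measure, a drop of the R\'enyi dimension was found in \cite{AY}. By \cite{AY} and
\cite{SO} that measure has dimension two for almost every $\beta$.
\end{remark}

For $\tau\in(0,1/2)$ consider the contractions of $Q$ given by
\[
T_i(x,z)=(\beta x+i(1-\beta),\,\tau z+i(1-\tau)),\qquad i\in\{-1,1\}.
\]
The {\bf self-affine repeller} $\Lambda=\Lambda_{\beta,\tau}$ is the nonempty
compact set with $\Lambda=T_1\Lambda\cup T_{-1}\Lambda$, and the dynamics on
$T_i\Lambda$ is $T_i^{-1}$. Its {\bf Bernoulli measures} $b^p_{\beta,\tau}$,
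$p\in(0,1)$, are the self-affine measures with weights $p$ and $1-p$ (see section
three).

\begin{theorem}
Let $1/\beta$ be a PV number. For every $\tau\in(0,1/2)$,
\[
\dim_H\Lambda_{\beta,\tau}<\dim_B\Lambda_{\beta,\tau}
=\frac{\log(2\beta/\tau)}{\log(1/\tau)}.
\]
Furthermore there is $\tau_0>0$ such that for all $\tau\in(0,\tau_0)$,
\[
\sup_{0<p<1}\dim_Hb^p_{\beta,\tau}<1\le\dim_H\Lambda_{\beta,\tau},
\]
so that no Bernoulli measure has full dimension.
\end{theorem}

\begin{remark}
This is Theorem 2.2 of \cite{NE1}. A gap of this kind was first found by Przytycki
and Urba\'nski \cite{PU}, for graphs of functions. The value of the box-counting
dimension is due to Pollicott and Weiss \cite{PW}. For almost every $\beta$ the two
dimensions agree and are attained by a Bernoulli measure \cite{NE2}.
\end{remark}

\section{Coding maps and typical words}

Let $\Sigma^+=\{-1,1\}^{\N_0}$, with shift $\sigma$. Under the measure $b^p$ the
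coordinates $s_k$ are independent and equal $1$ with probability $p$. For a word
$w\in\{-1,1\}^n$, let $[w]$ be the set of sequences beginning with $w$. For
$\lambda\in(0,1)$ put
\[
\pi_\lambda(s)=(1-\lambda)\sum_{k\ge0}s_k\lambda^k .
\]
Since $\beta>1/2$, the images of $[-1,1]$ under $x\mapsto\beta x\pm(1-\beta)$ cover
$[-1,1]$. Hence $\pi_\beta(\Sigma^+)=[-1,1]$, and
\[
I_w:=\pi_\beta([w])=(1-\beta)\sum_{k<n}w_k\beta^k+[-\beta^n,\beta^n].
\]

The map $\pi_{\beta,\tau}=(\pi_\beta,\pi_\tau)$ sends $\Sigma^+$ onto $\Lambda$. We
set $b^p_\beta=b^p\circ\pi_\beta^{-1}$ and
$b^p_{\beta,\tau}=b^p\circ\pi_{\beta,\tau}^{-1}$. With
$T_w=T_{w_0}\circ\dots\circ T_{w_{n-1}}$, the piece
$\Lambda_w=\pi_{\beta,\tau}([w])=T_w\Lambda$ lies in the rectangle $T_wQ$ of width
$2\beta^n$ and height $2\tau^n$. Its projection to the first axis is $I_w$.

Here is the dichotomy on which everything rests.

\begin{theorem}
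Let $1/\beta$ be a PV number. There are $L\in\N$ and $\rho\in(\beta,1)$, depending
only on $\beta$, with the following property. For every $p\in(0,1)$ and every
positive multiple $n$ of $L$, the words of length $n$ can be divided into
{\bf typical} and {\bf exceptional} ones so that
\begin{enumerate}
\item[(a)] the cylinders of the exceptional words have total $b^p$-measure at most
$\rho^n$;
\item[(b)] the set $U_n=\bigcup_{w\text{ typical}}I_w$ can be covered by at most
$5\rho^n\beta^{-n}$ intervals of length $2\beta^n$.
\end{enumerate}
\end{theorem}

For $p=1/2$, part (a) says that at most $\rho^n2^n$ words are exceptional.

\begin{remark}
The ingredients of the proof have the following sources. The cosine product is that
of Erd\H{o}s \cite{ER}, and its use for $p\ne1/2$ is as in \cite{NE1}. Reducing
Fourier phases to functions of disjoint blocks of signs, and comparing their
averages under $b_\beta^{1/2}$ and under Lebesgue measure, is the method by which
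\cite{OA} proves singularity for quartic Salem parameters. Positive trigonometric
products are applied to Bernoulli convolutions in \cite{OA} and in \cite{CFMZ},
where they give an entropy deficit and hence a dimension drop. For PV parameters,
Kempton \cite{KE} constructed explicit sets of dimension less than one that carry
$b_\beta^{1/2}$. The point of Theorem 3.1 is that \emph{both} bounds are
exponential, uniformly in $p$. This is what permits the coverings in sections five
and six.
\end{remark}

\section{Proof of Theorem 3.1}

We need two classical estimates, and we include their proofs.

\begin{proposition}
Let $u_0,\dots,u_{m-1}$ be measurable functions with values in $[-1,1]$ on a finite
measure space $(\Omega,\mu)$. Suppose that $\int\prod_j(1+au_j)\,d\mu\le K$ for all
$a\in[0,1]$. Then for $t>0$
\[
\mu\Big\{\sum_ju_j\ge tm\Big\}\le Ke^{-t^2m/2}.
\]
\end{proposition}

\begin{proof}
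For $|u|\le1$, convexity gives
$e^{tu}\le\cosh t+u\sinh t\le e^{t^2/2}(1+u\tanh t)$. Hence
$\int e^{t\sum_ju_j}\,d\mu\le Ke^{t^2m/2}$. Apply Markov's inequality.
\end{proof}

\begin{proposition}
If $\xi_0\ge2$, $\xi_{j+1}\ge3\xi_j$, $\varphi\in\R$ and $a\in[0,1]$, then
\[
\int_{-1}^1\prod_{j<m}\big(1+a\cos(2\pi\xi_jx-\varphi)\big)\,dx\le3 .
\]
\end{proposition}

\begin{proof}
Write the cosines as exponentials and expand. Besides the term $1$ we get multiples
of $e^{2\pi i\omega x}$, where $\omega$ is a signed sum of distinct $\xi_k$. The
terms whose largest index is $j$ have
$|\omega|\ge\xi_j-\sum_{k<j}\xi_k\ge\xi_j/2\ge3^j$, and the moduli of their
coefficients add up to $a(1+a)^j\le2^j$. Since
$|\int_{-1}^1e^{2\pi i\omega x}dx|\le1/(\pi|\omega|)$, the integral is at most
$2+\pi^{-1}\sum_{j\ge0}(2/3)^j<3$.
\end{proof}

\begin{remark}
Proposition 4.1 is the argument of Hoeffding \cite{HO} and Azuma \cite{AZ}.
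Proposition 4.2 is the usual estimate for a Riesz product. It appears in nearly this
form in section 2 of \cite{CFMZ}.
\end{remark}

\begin{proof}[\bf Proof of Theorem 3.1]
Write $\|\cdot\|$ for the distance to the nearest integer. By Proposition B of
Appendix B,
\[
t:=\frac14\prod_{r\in\Z}|\cos(2\pi\theta^r)|>0,
\]
and we can choose $L=2\ell+1$ so large that
\begin{equation}\label{tail}
2\pi\sum_{|r|>\ell}\|\theta^r\|\le t\qquad\text{and}\qquad\theta^L\ge3 .
\end{equation}
Define $\rho$ by $\rho^L=e^{-t^2/2}$. Then $\beta^L\le1/3<\rho^L<1$.

Let $n=mL$. We cut the first $n$ signs into $m$ blocks of length $L$ and put
\[
Y_j(s)=\sum_{|r|\le\ell}s_{jL+\ell-r}\,\theta^r\qquad(0\le j<m).
\]
Under $b^p$ these variables are independent and identically distributed, and
\[
\big|\E e^{2\pi iY_j}\big|
=\prod_{|r|\le\ell}\big|\cos(2\pi\theta^r)+i(2p-1)\sin(2\pi\theta^r)\big|\ge4t .
\]
Let $\varphi$ be the argument of $\E e^{2\pi iY_0}$ and let
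$Z_j=\cos(2\pi Y_j-\varphi)$, so that $\E Z_j\ge4t$. Each $Z_j$ is constant on
cylinders of length $n$. We call a word $w$ of length $n$ typical if
\[
\sum_{j<m}Z_j\ge2tm\quad\text{on }[w].
\]

(a) The variables $u_j=(\E Z_j-Z_j)/2$ take values in $[-1,1]$. They are
independent with mean zero, so Proposition 4.1 applies with $K=1$. On the cylinder
of an exceptional word we have $\sum_ju_j\ge tm$. These cylinders therefore have
total measure at most $e^{-t^2m/2}=\rho^n$.

(b) Put $\xi_j=\theta^{jL+\ell}/(1-\beta)$ and
$g_j(x)=\cos(2\pi\xi_jx-\varphi)$. For every $s\in\Sigma^+$,
\[
\xi_j\pi_\beta(s)=\sum_{r\le jL+\ell}s_{jL+\ell-r}\,\theta^r .
\]
This differs from $Y_j(s)$ only by terms $\pm\theta^r$ with $|r|>\ell$. Thus
\eqref{tail} gives $|g_j(\pi_\beta(s))-Z_j(s)|\le t$, and so $\sum_jg_j\ge tm$ on
$U_n$. By Propositions 4.2 and 4.1, the Lebesgue measure of $U_n$ is at most
$3\rho^n$. A maximal disjoint family of intervals $I_w$ with $w$ typical therefore
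has at most $\frac32\rho^n\beta^{-n}$ members. These intervals and their translates
by $\pm2\beta^n$ cover $U_n$.
\end{proof}

\section{Proof of Theorem 2.1}

In this section and the next, $1/\beta$ is a PV number and $n$ runs through the
positive multiples of $L$. Here we use Theorem 3.1 with $p=1/2$. The idea is that a
word which describes the second coordinate of a point describes its first
coordinate $n$ steps later.

\begin{proposition}
There is a Borel set $E\subseteq Q$ with $\dim_HE\le2-\log_2(1/\rho)$ such that
$\mu(E)\ge1/2$ for every $f_\beta$-invariant Borel probability measure $\mu$.
\end{proposition}

\begin{proof}
Label the branches $y\ge0$ and $y<0$ of $f_\beta$ by $1$ and $-1$. For a word $w$
of length $n$, let $S_w$ be the set of points whose first $n$ steps use the
branches $w_{n-1},\dots,w_0$, in this order. The sets $S_w$ partition $Q$ into
horizontal strips of height $2^{1-n}$. On $S_w$ the first coordinate of
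$f_\beta^n(x,y)$ is $\beta^nx+(1-\beta)\sum_{k<n}w_k\beta^k$, which lies in $I_w$.
So the sets
\[
V_n=U_n\times[-1,1],\qquad W_n=\bigcup_{w\text{ exceptional}}S_w
\]
satisfy $Q=f_\beta^{-n}(V_n)\cup W_n$. For invariant $\mu$ this gives
\[
\mu(V_n)+\mu(W_n)\ge1 .
\]
Hence $\mu(V_n\cup W_n)\ge1/2$ for all $n$, and the set
$E=\limsup_n(V_n\cup W_n)$ has $\mu(E)\ge1/2$.

By (b), $V_n$ is covered by at most $10\rho^n\beta^{-2n}$ squares of side
$2\beta^n$. By (a), $W_n$ is covered by at most $\rho^n4^n$ squares of side
$2^{1-n}$. The sum of the $(2-\varepsilon)$-th powers of the diameters of all these
squares is
\[
O(\rho^n\beta^{-\varepsilon n}+\rho^n2^{\varepsilon n})
=O\big((\rho2^\varepsilon)^n\big).
\]
This is summable in $n$ when $0<\varepsilon<\log_2(1/\rho)$. Now apply
Proposition A.
\end{proof}

\begin{proof}[\bf Proof of Theorem 2.1]
Let $F=\bigcup_{k\ge0}f_\beta^{-k}(E)$. On each of $2^k$ strips, $f_\beta^k$ agrees
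with an invertible affine map, so $\dim_HF=\dim_HE<2$. Let $\mu$ be invariant. We
have $f_\beta^{-1}(F)\subseteq F$ and these two sets have the same measure, so the
restriction of $\mu$ to $Q\setminus F$ is invariant. If it were nonzero, its
normalisation would give $E$ measure zero, contrary to Proposition 5.1. Thus
$\mu(F)=1$.
\end{proof}

\section{Proof of Theorem 2.2}

Put $d=\log(2\beta/\tau)/\log(1/\tau)$, so that $\tau^{-d}=2\beta/\tau$. Implied
constants may depend on $\beta$ and $\tau$. We prove one proposition for each of
the three dimensions in the theorem. The first is from \cite{PW}.

\begin{proposition}
$\dim_B\Lambda=d$.
\end{proposition}

\begin{proof}
Let $w$ have length $k$. The number of axis-parallel squares of side $2\tau^k$
needed to cover $\Lambda_w$ is at most $2(\beta/\tau)^k$, because
$\Lambda_w\subseteq T_wQ$. It is at least $(\beta/\tau)^k$, because $\Lambda_w$
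projects onto $I_w$. The projections of the $2^k$ rectangles $T_wQ$ to the second
axis are disjoint intervals of length $2\tau^k$, so one square meets at most three
pieces. The number of squares needed for $\Lambda$ is thus comparable to
$(2\beta/\tau)^k=\tau^{-kd}$.
\end{proof}

\begin{proposition}
With $\kappa=\log(1/\tau)/\log(\beta/\tau)$ we have
\[
\dim_H\Lambda\le d-\frac{\log(1/\rho)}{\kappa\log(1/\tau)}<d .
\]
\end{proposition}

\begin{proof}
We use Theorem 3.1 with $p=1/2$. Given $n$, let $q$ be the least integer with
$(\beta/\tau)^q\ge\beta^{-n}$. Then $\beta^{q+n}=O(\tau^q)$ and
$q+n\le\kappa n+1$. The set $\Lambda$ is the union of the pieces $\Lambda_{vw}$,
where $v$ has length $q$ and $w$ has length $n$.

The pieces with $w$ typical lie in the $2^q$ sets $T_v(U_n\times[-1,1])$. By (b)
they are covered by at most
\[
2^q\cdot5\rho^n\beta^{-n}\le5\rho^n\tau^{-qd}
\]
rectangles of width $2\beta^{q+n}$ and height $2\tau^q$, hence of diameter
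$O(\tau^q)$.

By (a) there are at most $\rho^n2^{q+n}$ pieces with $w$ exceptional. Covering each
of them as in Proposition 6.1 takes in all at most
\[
\rho^n2^{q+n}\cdot2(\beta/\tau)^{q+n}=2\rho^n\tau^{-(q+n)d}
\]
squares of side $2\tau^{q+n}$.

For the resulting cover of $\Lambda$, the sum of the $(d-\varepsilon)$-th powers of
the diameters is
\[
O(\rho^n\tau^{-\varepsilon q}+\rho^n\tau^{-\varepsilon(q+n)})
=O\big((\rho\tau^{-\varepsilon\kappa})^n\big).
\]
This is summable in $n$ when $0<\varepsilon<\log(1/\rho)/(\kappa\log(1/\tau))$.
Apply Proposition A with $E_n=\Lambda$.
\end{proof}

\begin{remark}
The rectangles of the first kind play the role of McMullen's approximate squares
\cite{MC}. Passing to the finer scale $\tau^{q+n}$ for the exceptional words
replaces the mass distribution used in \cite{NE1}.
\end{remark}

\begin{proposition}
Let $\delta=\log\rho/\log\beta\in(0,1)$ and $\gamma=\log2/\log(1/\tau)$. For all
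$p\in(0,1)$,
\[
\dim_Hb^p_\beta\le1-\delta\qquad\text{and}\qquad
\dim_Hb^p_{\beta,\tau}\le1-\delta+\gamma .
\]
\end{proposition}

\begin{proof}
Take the sets $U_n$ of Theorem 3.1 for this $p$. Let $A=\limsup_nU_n$ and
$C_\tau=\pi_\tau(\Sigma^+)$. By (a) and the Borel--Cantelli lemma,
$b^p_\beta(A)=1$, and hence $b^p_{\beta,\tau}(A\times C_\tau)=1$. By (b), $U_n$ is
covered by at most $5\beta^{-(1-\delta)n}$ intervals of length $2\beta^n$. The set
$C_\tau$ is covered by $2^k\le2\beta^{-\gamma n}$ such intervals, where $k$ is the
least integer with $\tau^k\le\beta^n$. Apply Proposition A to the sets $U_n$ and to
the sets $U_n\times C_\tau$.
\end{proof}

\begin{proof}[\bf Proof of Theorem 2.2]
Propositions 6.1 and 6.2 give the first assertion. Let $\tau_0=2^{-1/\delta}$,
which depends only on $\beta$. For $\tau<\tau_0$ we have $\gamma<\delta$, so
Proposition 6.3 gives $\sup_p\dim_Hb^p_{\beta,\tau}<1$. Finally
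$\dim_H\Lambda\ge1$, since $\Lambda$ projects onto $[-1,1]$.
\end{proof}

\section{Erd\H{o}s measures and Garsia entropy}

The proofs of the two main theorems are complete. We add a short proof of
Theorem 4.1 of \cite{NE1}.

Let $\pi^{(n)}(s)=(1-\beta)\sum_{k<n}s_k\beta^k$, where $n$ is now arbitrary, so
that $|\pi_\beta-\pi^{(n)}|\le\beta^n$. Let $\Pi_n$ be the partition of $\Sigma^+$
into the level sets of $\pi^{(n)}$. For a $\sigma$-invariant Borel probability
measure $\nu$ put $H_n(\nu)=-\sum_{P\in\Pi_n}\nu(P)\log\nu(P)$. The associated
{\bf Erd\H{o}s measure} is $\nu_\beta=\nu\circ\pi_\beta^{-1}$. The {\bf Garsia
entropy} is $G_\beta(\nu)=\inf_nH_n(\nu)/n$, which by subadditivity is also the
limit.

\begin{theorem}
Let $1/\beta$ be a PV number. For $\sigma$-ergodic $\nu$ the following are
equivalent:
\[
\text{\rm(i) $\nu_\beta$ is singular;}\qquad
\text{\rm(ii) }G_\beta(\nu)<\log\theta;\qquad
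\text{\rm(iii) }\dim_H\nu_\beta<1 .
\]
These conditions define a weak$^*$ open subset of the space of ergodic measures,
and they hold for every $b^p$.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Two distinct values of $\pi^{(n)}$ differ by
$2(1-\beta)\beta^{n-1}R(\theta)$, where $R$ is a polynomial with coefficients in
$\{-1,0,1\}$. The norm of $R(\theta)$ is a nonzero integer, and
$|R(\theta')|\le1/(1-|\theta'|)$ for each other conjugate $\theta'$ of $\theta$. So
the values are $c\beta^n$-separated, and there are at most $C\theta^n$ of them,
with constants $c>0$ and $C\ge1$.

Choose a compact Lebesgue null set $K$ with $\nu_\beta(K)\ge1/2$. The Lebesgue
measure of the $\eta$-neighbourhood of $K$ tends to zero with $\eta$. By
separation, at most $\varepsilon_n\theta^n$ values of $\pi^{(n)}$ lie within
$\beta^n$ of $K$, where $\varepsilon_n\to0$. The corresponding cells of $\Pi_n$
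have total mass $a_n\ge1/2$. For large $n$ we get
\begin{align*}
H_n(\nu)&\le\log2+a_n\log(\varepsilon_n\theta^n)+(1-a_n)\log(C\theta^n)\\
&\le n\log\theta+\log(2C)+\tfrac12\log\varepsilon_n<n\log\theta .
\end{align*}

(ii)$\Rightarrow$(iii). Fix $n$ and $h$ with $H_n(\nu)<h<n\log\theta$. Put
$\psi(s)=-\log\nu(P)$ for $s\in P\in\Pi_n$, so that $\int\psi\,d\nu=H_n(\nu)$. By
Birkhoff's theorem, almost every $s$ satisfies $\sum_{k<mn}\psi(\sigma^ks)\le mnh$
for all large $m$. For each such $m$ there is an $r\in\{0,\dots,n-1\}$ with
$\sum_{j<m}\psi(\sigma^{r+jn}s)\le mh$. This means that the cells $P_j\in\Pi_n$
containing $\sigma^{r+jn}s$ satisfy $\prod_{j<m}\nu(P_j)\ge e^{-mh}$.

At most $e^{mh}$ sequences of $m$ cells have this property, since the products add
up to one. The word $s_0\dots s_{r-1}$ and the cells $P_0,\dots,P_{m-1}$ determine
$\pi^{(r+mn)}(s)$. Hence $\pi_\beta(s)$ lies in a set $E_m$, independent of $s$,
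which is a union of at most $2^ne^{mh}$ intervals of length $2\beta^{mn}$. So
$\nu_\beta(\limsup_mE_m)=1$, and Proposition A gives
$\dim_H\nu_\beta\le h/(n\log\theta)<1$.

(iii)$\Rightarrow$(i) holds because sets of dimension less than one are Lebesgue
null.

The cells of $\Pi_n$ are open and closed, so each $H_n$ is weak$^*$ continuous and
(ii) is an open condition. By Proposition 6.3 every $b^p$ satisfies (iii).
\end{proof}

\begin{remark}
The first implication is Garsia's argument \cite{GA1,GA2}, as in \cite{NE1}. The
second is the familiar count of typical sequences, which for $\nu=b^{1/2}$ is
carried out in section 2 of \cite{CFMZ}. It makes R\'enyi dimension and exact
dimensionality unnecessary.
\end{remark}

\section*{Appendix A: Facts from dimension theory}

For the definitions of $\dim_H$ and $\dim_B$ see \cite{FA}. For a Borel probability
measure, $\dim_H\mu=\inf\{\dim_HZ\mid\mu(Z)=1\}$. We use that Hausdorff dimension is
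countably stable and is not increased by Lipschitz maps, together with the
following standard fact. As usual
$\limsup_nE_n=\bigcap_N\bigcup_{n\ge N}E_n$.

\begin{propA}
Let $\alpha>0$. If the sets $E_n$ have finite covers $\mathcal C_n$ with
$\sum_n\sum_{D\in\mathcal C_n}(\operatorname{diam}D)^\alpha<\infty$, then
$\dim_H(\limsup_nE_n)\le\alpha$.
\end{propA}

\begin{proof}
For every $N$ the family $\bigcup_{n\ge N}\mathcal C_n$ covers $\limsup_nE_n$. As
$N\to\infty$ the sum of the $\alpha$-th powers of its diameters tends to zero, and
therefore so does its mesh.
\end{proof}

\section*{Appendix B: Pisot--Vijayaraghavan numbers}

A {\bf PV number} is a real algebraic integer $\theta>1$ whose other conjugates all
have modulus less than one. The only arithmetic used for Theorems 2.1 and 2.2 is
the following observation, which goes back to Erd\H{o}s \cite{ER}.

\begin{propB}
If $\theta\in(1,2)$ is a PV number, then
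\[
\sum_{r\in\Z}\|\theta^r\|<\infty\qquad\text{and}\qquad
\prod_{r\in\Z}|\cos(2\pi\theta^r)|>0 .
\]
\end{propB}

\begin{proof}
Let $\theta_1,\dots,\theta_k$ be the other conjugates. Here $k\ge1$, because
$\theta\notin\Z$. For $r\ge0$ the trace $\theta^r+\sum_j\theta_j^r$ is an integer,
so $\|\theta^r\|\le\sum_j|\theta_j|^r$. For $r<0$ we have
$\|\theta^r\|\le\theta^r$. Thus the series converges.

Since $1-|\cos2\pi x|\le2\pi\|x\|$, the product is positive unless one of its
factors vanishes. In that case $\theta^r$ would be rational for some $r\ne0$. It
would then equal $\theta_1^r$, which is impossible as $|\theta_1|<1<\theta$.
\end{proof}

\begin{thebibliography}{CFMZ}
\small
\bibitem[AY]{AY} J.C. Alexander and J.A. Yorke, Fat baker's transformations,
Ergodic Theory Dynam. Systems 4, 1--23, 1984.
\bibitem[AZ]{AZ} K. Azuma, Weighted sums of certain dependent random variables,
T\^ohoku Math. J. 19, 357--367, 1967.
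\bibitem[CFMZ]{CFMZ} G. Cheng, X. Fang, X. Ma and H. Zhang, Strict
Hausdorff-dimension drop for quartic Salem Bernoulli convolutions,
arXiv:2610.12072, 2026.
\bibitem[ER]{ER} P. Erd\H{o}s, On a family of symmetric Bernoulli convolutions,
Amer. J. Math. 61, 974--976, 1939.
\bibitem[FA]{FA} K. Falconer, Fractal Geometry: Mathematical Foundations and
Applications, Wiley, 1990.
\bibitem[FH]{FH} D.-J. Feng and H. Hu, Dimension theory of iterated function
systems, Comm. Pure Appl. Math. 62, 1435--1500, 2009.
\bibitem[GA1]{GA1} A.M. Garsia, Arithmetic properties of Bernoulli convolutions,
Trans. Amer. Math. Soc. 102, 409--432, 1962.
\bibitem[GA2]{GA2} A.M. Garsia, Entropy and singularity of infinite convolutions,
Pacific J. Math. 13, 1159--1169, 1963.
\bibitem[HO]{HO} W. Hoeffding, Probability inequalities for sums of bounded random
variables, J. Amer. Statist. Assoc. 58, 13--30, 1963.
\bibitem[KE]{KE} T. Kempton, Digit frequencies and Bernoulli convolutions,
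Indag. Math. 25, 832--842, 2014.
\bibitem[LP]{LP} F. Ledrappier and A. Porzio, A dimension formula for Bernoulli
convolutions, J. Stat. Phys. 76, 1994.
\bibitem[LY]{LY} F. Ledrappier and L.-S. Young, The metric entropy of
diffeomorphisms I, II, Ann. of Math. 122, 509--574, 1985.
\bibitem[MC]{MC} C. McMullen, The Hausdorff dimension of general Sierpi\'nski
carpets, Nagoya Math. J. 96, 1--9, 1984.
\bibitem[NE1]{NE1} J. Neunh\"auserer, Number theoretical peculiarities in the
dimension theory of dynamical systems, Israel J. Math. 128, 267--283, 2002;
arXiv:1807.04809.
\bibitem[NE2]{NE2} J. Neunh\"auserer, Properties of some overlapping self-similar
and some self-affine measures, Acta Math. Hungar. 92, 143--161, 2001.
\bibitem[OA]{OA} OpenAI, Arithmetic classification and non-Pisot singularity for
Bernoulli convolutions, preprint, github.com/openai/math, October 2026.
\bibitem[PE]{PE} Ya. Pesin, Dimension Theory in Dynamical Systems, University of
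Chicago Press, 1997.
\bibitem[PU]{PU} F. Przytycki and M. Urba\'nski, On the Hausdorff dimension of some
fractal sets, Studia Math. 93, 155--186, 1989.
\bibitem[PW]{PW} M. Pollicott and H. Weiss, The dimensions of some self-affine
limit sets in the plane and hyperbolic sets, J. Stat. Phys. 77, 1994.
\bibitem[SO]{SO} B. Solomyak, On the random series $\sum\pm\lambda^n$ (an
Erd\H{o}s problem), Ann. of Math. 142, 611--625, 1995.
\end{thebibliography}

\end{document}
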